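# Axial anomaly, Bell axes and loss of entanglement in external fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In empty space the photons from an anomalous pseudoscalar decay form a Bell state. We determine what remains of this entanglement when the parent moves through a constant magnetic field. For any field strength and momentum, and to all orders in the strong interaction, pairs emitted along the electric or magnetic field of the rest frame stay exactly in the singlet state. For non-absorptive amplitudes such "Bell axes" exist for topological reasons, even without mirror symmetry. Away from them, the weak-field loss of entanglement follows a universal angular law. For the fermion triangle at low energy we find, at every field strength, the sharp kinematic threshold beyond which exactly unentangled pairs are emitted.

## 1. Introduction

The photons from the decay of a pseudoscalar have orthogonal linear polarizations [1] and are a classic realization of Einstein–Podolsky–Rosen correlations [2]. Teryaev [3] connected this entanglement with the tensor structure of the axial anomaly [4] and with a correlation of classical waves. He treated the pair in empty space, and included a magnetic field only in the one-photon transition, at first order. Entanglement has also been analysed for general Lorentz-invariant couplings of a spin-zero particle [5] and for virtual photons [6].

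An external field breaks the Lorentz invariance on which these results rest. The width of $\pi^0\to\gamma\gamma$ in a magnetic field has been computed in chiral perturbation theory [7,8] and in the Nambu–Jona-Lasinio model [9]. The one-loop amplitude of [9], obtained for a pion at rest, has the same polarization structure as in empty space. Field-induced amplitudes and rates for axion decay were studied in [10–12]. To our knowledge, the entanglement of the pair has not been determined for a parent moving across the field.

In Section 2 we show that the Bell state of [3] survives exactly along two axes, whatever the field strength and momentum (statement I).

Section 3 deals with the counterpart for classical waves. It gives a topological reason for the existence of these axes (II) and the law by which entanglement is lost away from them (III).

In Section 4 we evaluate the fermion triangle for arbitrary field and momenta below the pair threshold. This fixes the coefficient in (III) and gives the threshold for complete loss of entanglement (IV). Section 5 discusses the range of validity.

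## 2. Axial anomaly and entanglement in an external field

### 2.1 The pair amplitude

Let a pseudoscalar of timelike momentum $p=k_1+k_2$ decay in a constant field $F$. The field is kept to all orders. The emitted photons are on the light cone, which corresponds to lowest order in $e$ at fixed $eF$. The field changes the dispersion law of the parent, so we leave $p$ arbitrary.

In the frame $\mathbf p=0$ the photons move along $\pm\mathbf n$, and the external fields are $\mathbf E',\mathbf H'$. The amplitude is $\mathcal M=e_1^{*i}M_{ij}(\mathbf n)e_2^{*j}$, where

$$M_{ij}=\alpha\,(\delta_{ij}-n_in_j)+\beta\,\varepsilon_{ijk}n_k+T_{ij}. \tag{1}$$

The tensor $T$ is symmetric, traceless and transverse. In an orthonormal transverse basis its components are $T_1=T_{11}$ and $T_2=T_{12}$. It describes pairs with angular momentum $\pm2$ along $\mathbf n$. In empty space only the anomalous structure $\beta$ is present.

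For $M\ne0$ the entanglement is measured by the concurrence [13]

$$C=\frac{2|\det M|}{\mathrm{Tr}\,M^\dagger M}=\frac{|\alpha^2+\beta^2-T_1^2-T_2^2|}{|\alpha|^2+|\beta|^2+|T_1|^2+|T_2|^2}. \tag{2}$$

It equals 1 for a Bell state and 0 for a product state. The largest CHSH value of the state is $2\sqrt{1+C^2}$ [14]. We call $\pm\mathbf n$ a *Bell axis* if $C=1$ there.

### 2.2 Pion decay along the fields

Bose symmetry, charge conjugation and covariance under $R\in O(3)$ give

$$M(-\mathbf n;\mathbf E',\mathbf H')=M^T(\mathbf n;\mathbf E',\mathbf H'), \tag{3}$$

$$M(\mathbf n;-\mathbf E',-\mathbf H')=M(\mathbf n;\mathbf E',\mathbf H'), \tag{4}$$

$$M\big(R\mathbf n;R\mathbf E',(\det R)R\mathbf H'\big)=(\det R)\,R\,M(\mathbf n;\mathbf E',\mathbf H')\,R^T. \tag{5}$$

These relations hold for the exact correlator of the pseudoscalar density with two currents, including its absorptive part. They therefore hold for its residue at the pion pole.

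Suppose that $\mathbf E'\cdot\mathbf H'=0$, as is the case for a purely magnetic field in the laboratory. There are three situations in which an improper transformation interchanges the photons.

- If $\mathbf n\parallel\mathbf H'$, the mirror $R=1-2\mathbf n\mathbf n^T$ leaves both fields unchanged.
- If $\mathbf n\parallel\mathbf E'$, the same mirror reverses both fields, and (4) restores them.
- If $\mathbf E'=0$, the inversion $R=-1$ leaves the field unchanged, for any $\mathbf n$.

In each case $R\mathbf n=-\mathbf n$ and $\det R=-1$, so (3) and (5) give

$$M^T=-RMR. \tag{6}$$

On the transverse plane $R$ acts as $\pm1$. Hence $M$ is antisymmetric, and $\alpha=T=0$.

**(I) In a constant field of any strength with $\mathbf E\cdot\mathbf H=0$, and for any momentum of the parent, every pair emitted along $\mathbf E'$ or along $\mathbf H'$ is exactly in the singlet state. If $\mathbf E'=0$, this holds in all directions.**

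The last case is Yang's parity argument [1]. It shows that the structure found at one loop in [9] is exact, and it applies also in a homogeneous inversion-symmetric medium at rest in this frame. The use of a mirror combined with charge conjugation is familiar from photon splitting [15].

For a laboratory field $H\hat{\mathbf z}$, a boost along $z$ sets $p_z=0$. The energy of the parent is then $W=(p_0^2-p_z^2)^{1/2}$. If it moves along $x$ with velocity $v$, then $\mathbf H'=\gamma H\hat{\mathbf z}$, and $\mathbf E'$ lies along $y$ with magnitude $\gamma vH$. The $\mathbf H'$ axis corresponds to $\mathbf k_{1\perp}=\mathbf k_{2\perp}$. The $\mathbf E'$ axis corresponds to $|\mathbf k_{1\perp}|=|\mathbf k_{2\perp}|$ with equal rapidities along the field.

The same argument has two extensions.

*Refraction.* For two stable dressed photon branches, define the modes at $\mathbf k_2$ as the images of those at $\mathbf k_1$ under the symmetry. The parent is odd under this symmetry, so the amplitude is again antisymmetric in the branch labels.

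*Virtual photons.* For equal virtualities, (6) says that the $3\times3$ matrix $MR$ is antisymmetric. It has two equal singular values and one zero, so the pair still carries exactly one ebit.

## 3. Classical fields and Bell axes

The matrix $M$ also gives the pseudoscalar source produced by two colliding classical waves. A wave with linear polarization $e_1$ couples to the component of the other wave along $M^Te_1$. The anomalous term locks the two planes at a right angle, as noted in [3]. For real $M$ with $T=0$ they are still locked at a fixed angle, since $M$ is then a multiple of a rotation.

Reality requires neither parity nor charge conjugation. In the absence of an absorptive part, hermiticity gives $M(k_1,k_2)^*=M(-k_1,-k_2)$. The CPT reflection $x\to-x$ leaves a constant field unchanged, as it does any constant background tensor of even rank. It therefore gives $M(-k_1,-k_2)=M(k_1,k_2)$, and $M$ is real.

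This covers CP-violating couplings of the parent and CPT-even anisotropic backgrounds, with the photons on the light cone. It also covers fields with $\mathbf E\cdot\mathbf H\ne0$, at any finite order of the expansion in the field.

When the transverse basis is turned through an angle, the phase of $T_1+iT_2$ changes by twice that angle. Thus $T$ is a section of the square of the tangent bundle of the sphere of directions. This bundle has Euler number 4. By the Poincaré–Hopf theorem $T$ must vanish somewhere, and if its zeros are isolated their indices add up to 4. By (3), $T(-\mathbf n)=T(\mathbf n)$, so the zeros come in antipodal pairs. At a zero with real $M\neq0$, (2) gives $C=1$.

**(II) If $M(\mathbf n)$ is real, continuous and nowhere zero, there is a Bell axis for every momentum of the parent. If the zeros of $T$ are isolated, their indices add up to 4.**

This counting is the one used for umbilics of surfaces and optic axes of crystals [16]. The amplitude is nowhere zero as long as the anomalous term dominates it.

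For weak fields the axes can be located explicitly. By (3), both $\alpha$ and $T$ are even in $\mathbf n$. Equation (5) with $R=-1$ then makes them odd in $\mathbf E'$, and (4) makes them odd in $\mathbf H'$ as well. An expansion in the field therefore starts with a term bilinear in $\mathbf E'$ and $\mathbf H'$, and continues at order $F^4$.

Rotations about $\mathbf n$ allow two bilinear structures in $T$. One is the traceless symmetric product of the transverse parts of the fields. The other is its contraction with $\varepsilon_{ijk}n_k$, which is odd in $\mathbf n$ and so is excluded. Hence

$$\frac{T_1+iT_2}{\beta}=\lambda(p^2)\,(E_1'+iE_2')(H_1'+iH_2')+O(F^4). \tag{7}$$

For a real amplitude $\lambda$ is real, and substitution in (2) gives the following.

**(III) In any weak constant field, the loss of entanglement for a real amplitude is governed by one coefficient:**

$$1-C=2\lambda^2\,|\mathbf n\times\mathbf E'|^2\,|\mathbf n\times\mathbf H'|^2+O(F^6). \tag{8}$$

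For non-parallel fields the leading term of (7) has four simple zeros, each of index 1, in accord with (II). If $\lambda\neq0$, a small smooth correction only displaces these zeros. When $\mathbf E\cdot\mathbf H=0$, statement (I) forbids even this displacement. In a sufficiently weak field the two axes of (I) are then the only Bell axes. We show below that $\lambda\ne0$ for the triangle, so no further direction is protected in general.

## 4. Axial anomaly, magnetic field and polarization of a moving pair

### 4.1 The triangle amplitude

Consider a pseudoscalar coupled to a Dirac fermion of mass $m$, in a field $H\hat{\mathbf z}$, with $W<2m$. The fermion charge is absorbed in the fields. We use the standard proper-time and worldline methods [17,18], which were applied to axion decay in [11].

Squaring the Dirac operator, with $D=\partial-iA$ and $x_4=it$, gives

$$\langle\bar\psi\gamma_5\psi\rangle(x)\propto m\int_0^\infty\!ds\,e^{-m^2s}\,\mathrm{tr}\,\langle x|\,e^{s[D^2+\boldsymbol\sigma\cdot(\mathbf H+i\mathbf E)]}-e^{s[D^2+\boldsymbol\sigma\cdot(\mathbf H-i\mathbf E)]}\,|x\rangle. \tag{9}$$

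Here the fields include the two waves $e_ie^{ik_ix}$. Each kernel is an integral over closed paths with weight $\exp(-\int\dot x^2/4+i\oint A)$.

Place the photons at proper times $\tau_1,\tau_2$ and the pseudoscalar at $\tau_3$, with $k_3=-p$. Put $h=Hs$ and $\tau_{ij}=\tau_i-\tau_j \bmod s$, and define

$$L_{ij}=1-\frac{2\tau_{ij}}s,\qquad S_{ij}=\frac{\sinh hL_{ij}}{\sinh h},\qquad K_{ij}=\frac{\cosh hL_{ij}}{\sinh h},\qquad K_0=\coth h .$$

The Gaussian determinant is $H/(16\pi^2s\sinh h)$. The longitudinal and transverse Green functions [18], with their coincidence values subtracted, are

$$G^\parallel=-\frac s4(1-L^2),\qquad G^\perp_{ab}=\frac{(K-K_0)\delta_{ab}+i(S-L)\varepsilon_{ab}}{2H}. \tag{10}$$

Write $(k\cdot k')_\parallel=k_zk_z'-k_0k_0'$ and $\kappa=(\mathbf k_1\times\mathbf k_2)_z$. The plane waves average to $e^\Phi$, where

$$\Phi=\sum_{ij=12,23,31}\Big[\frac s4(k_i\cdot k_j)_\parallel(1-L_{ij}^2)+(k_i\cdot k_j)_\perp\frac{K_0-K_{ij}}{2H}-i\kappa\frac{S_{ij}-L_{ij}}{2H}\Big]. \tag{11}$$

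Divide the difference of the spin traces in (9) by $4i\sinh h$. It vanishes when no wave is inserted in the spin term. One insertion gives $E_{iz}$. For two insertions we use

$$\mathrm{tr}\big[e^{H\sigma_z(s-\tau)}\sigma_ae^{H\sigma_z\tau}\sigma_b\big]=2\sinh h\,(K\delta_{ab}+iS\varepsilon_{ab})$$

for transverse $a,b$, and obtain

$$X=K_0(E_{1z}H_{2z}+H_{1z}E_{2z})+K_{12}(\mathbf E_1\cdot\mathbf H_2+\mathbf H_1\cdot\mathbf E_2)_\perp+iS_{12}(\mathbf E_1\times\mathbf H_2+\mathbf H_1\times\mathbf E_2)_z .$$

A single spin insertion of photon 1 is accompanied by the orbital vertex $ie_2\cdot\dot x(\tau_2)$. Choose the gauge $(e_i\cdot k_i)_\parallel=(e_i\cdot k_i)_\perp=0$. Contraction with the derivatives of (10) turns this vertex into

$$V_2=(L_{21}-L_{23})(e_2\cdot k_1)_\parallel+(S_{21}-S_{23})(e_2\cdot k_1)_\perp+i(K_{21}-K_{23})(\mathbf e_2\times\mathbf k_1)_z+(K_{23}-K_0)H_{2z},$$

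and $V_1$ follows by $1\leftrightarrow2$. Up to a constant factor, the amplitude is

$$\mathcal M=\langle X+E_{1z}V_2+E_{2z}V_1\rangle,\qquad \langle Y\rangle\equiv m^2H\int_0^\infty\frac{ds}s\,e^{-m^2s}\int_0^s\! d\tau_1\,d\tau_2\;e^\Phi\,Y. \tag{12}$$

The terms with $K_0$ cancel. At vanishing momenta $\langle K_{ij}\rangle=1$ and $\langle S_{ij}\rangle=\langle L_{ij}\rangle=0$. Then $\mathcal M=\mathbf E_1\cdot\mathbf H_2+\mathbf E_2\cdot\mathbf H_1$ for every $H$, as the anomaly requires.

Now write $k_i=q_i(\cosh\eta_i,\cos\varphi_i,\sin\varphi_i,\sinh\eta_i)$, and take the polarizations

$$e_\parallel=(\sinh\eta_i,0,0,\cosh\eta_i),\qquad e_\perp=(0,-\sin\varphi_i,\cos\varphi_i,0).$$

Let $\hat{\boldsymbol\rho}$ and $\hat{\boldsymbol\varphi}$ be the radial and azimuthal unit vectors of the photon. In units of $iq_i$, the fields $(\mathbf E_i,\mathbf H_i)$ of the two modes are

$$\parallel:\ (\hat{\mathbf z}-\hat{\boldsymbol\rho}\sinh\eta_i,\ -\hat{\boldsymbol\varphi}\cosh\eta_i),\qquad \perp:\ (\hat{\boldsymbol\varphi}\cosh\eta_i,\ \hat{\mathbf z}-\hat{\boldsymbol\rho}\sinh\eta_i).$$

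Put $\eta=\eta_1-\eta_2$, $\varphi=\varphi_2-\varphi_1$ and $U_{ij}=K_{ij}\cos\varphi+iS_{ij}\sin\varphi$. In this basis we normalize $M$ by $\mathcal M=-q_1q_2M$. Substitution in (12) gives

$$\begin{aligned}
M_{\parallel\perp}&=\Big\langle K_{23}-U_{12}\cosh\eta-\frac{q_1}{q_2}(U_{12}-U_{32})\Big\rangle,\\
M_{\perp\parallel}&=\Big\langle K_{31}-U_{12}\cosh\eta-\frac{q_2}{q_1}(U_{12}-U_{13})\Big\rangle,\\
M_{\perp\perp}&=\sinh\eta\,\big\langle K_{12}\sin\varphi-iS_{12}\cos\varphi\big\rangle,\\
M_{\parallel\parallel}&=-M_{\perp\perp}+i\sinh\eta\,\Big\langle\frac{q_1}{q_2}(L_{12}+L_{23})+\frac{q_2}{q_1}(L_{12}+L_{31})\Big\rangle .
\end{aligned}\tag{13}$$

Consider the ordering $(\tau_{23},\tau_{31},\tau_{12})=(t_1,t_2,t_3)$ with $t_1+t_2+t_3=s$. Write $\mathrm{sh}_i=\sinh Ht_i$ and $\mathrm{ch}_i=\cosh Ht_i$. Then

$$\Phi=\frac{q_1^2t_2t_3+q_2^2t_1t_3+W^2t_1t_2}{s}-\frac{q_1^2\,\mathrm{ch}_1\mathrm{sh}_2\mathrm{sh}_3+q_2^2\,\mathrm{sh}_1\mathrm{ch}_2\mathrm{sh}_3+p_\perp^2\,\mathrm{sh}_1\mathrm{sh}_2\mathrm{ch}_3-2i\kappa\,\mathrm{sh}_1\mathrm{sh}_2\mathrm{sh}_3}{H\sinh h}. \tag{14}$$

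The opposite ordering gives the complex conjugate integrand, so $M$ is real. Since $q_1+q_2\le W$, we have $\mathrm{Re}\,\Phi\le sW^2/4$, and the integrals converge for $W<2m$. As a check, for $p_\perp=0$ we get $M_{\parallel\perp}=(1+\cosh\eta)\langle K_{12}\rangle$, which reproduces the integral in Eq. (43) of [9].

The anomalous term alone is

$$M^{(0)}=\begin{pmatrix}-\sin\varphi\sinh\eta&1-\cos\varphi\cosh\eta\\1-\cos\varphi\cosh\eta&\sin\varphi\sinh\eta\end{pmatrix}. \tag{15}$$

This is $\cosh\eta-\cos\varphi=p^2/(2q_1q_2)$ times an orthogonal matrix.

A boost to the rest frame only rotates the polarization basis of each photon. In the present normalization, therefore,

$$2\sqrt{T_1^2+T_2^2}=\sqrt{\Delta_1^2+\Delta_2^2},\qquad \Delta_1=M_{\parallel\perp}-M_{\perp\parallel},\qquad\Delta_2=M_{\parallel\parallel}+M_{\perp\perp}.$$

For $q_1=q_2$, the symmetry $t_1\leftrightarrow t_2$ gives $\Delta_1=0$. Also $\Delta_2=0$ whenever $\sin\varphi\sinh\eta=0$. This confirms (I).

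### 4.2 Weak field

Put $t_i=sx_i$ and $\mathcal D=m^2-p^2x_1x_2$, and define integrals over the simplex

$$N_1=\int\frac{d^2x}{\mathcal D},\qquad N_4=\int d^2x\,\frac{x_1^2x_2x_3}{\mathcal D^4}.$$

At $H=0$ we have $M=2m^2N_1M^{(0)}$. To lowest order in the field, $\mathrm{Im}\,\Phi=2\kappa Ht_1t_2t_3/s$. The last line of (13) then gives

$$\Delta_2=-48\,m^2H^2N_4\,(q_1^2+q_2^2)\sin\varphi\sinh\eta+O(H^4).$$

Choose $\mathbf n=(0,\sin\theta,\cos\theta)$, for which $q_1=q_2=q$ and $\Delta_1=0$. For this direction

$$q^2|\sin\varphi|=\tfrac12p^2\gamma v|\sin\theta|,\qquad q^2|\sinh\eta|=\tfrac12p^2\gamma|\cos\theta|,$$

while $|\mathbf n\times\mathbf E'||\mathbf n\times\mathbf H'|=\gamma^2vH^2|\sin\theta\cos\theta|$. Comparison with (7) yields

$$|\lambda|=12\,p^2\,\frac{N_4}{N_1}>0,\qquad |\lambda|\simeq\frac{p^2}{15m^6}\quad(p^2\ll m^2). \tag{16}$$

### 4.3 Arbitrary field: the threshold for product states

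At low energy we expand $e^\Phi$ to first order and keep $H$ exact. The three variables $L_{12},L_{23},L_{31}$ are pairwise independent and uniform on $[-1,1]$. Apart from a common term, only the part of (11) with the same pair of indices therefore contributes to each average.

Let a bar denote the mean over $L$. From $dS/dL=hK$ and $dK/dL=hS$, integration by parts gives

$$\overline{(hK-1)(1-L^2)}=2\,\overline{L(S-L)},\qquad \overline{K^2}-\overline K^{\,2}=\overline{S(L-S)}.$$

Define

$$a=\frac{m^2}2\int_0^\infty\! ds\,s\,e^{-m^2s}\,\overline{L(L-S)},\qquad b=\frac{m^2}2\int_0^\infty\! ds\,s\,e^{-m^2s}\,\overline{(L-S)^2}.$$

For $ij=12,23,31$ we then find

$$\langle K_{ij}\rangle=1+f-a\,(k_i\cdot k_j)_\parallel+(b-a)(k_i\cdot k_j)_\perp,\qquad\langle iS_{ij}\rangle=(b-a)\kappa,\qquad\langle iL_{ij}\rangle=-a\kappa, \tag{17}$$

where $f=O(W^2/m^2)$ is the same for all three pairs. Explicitly,

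$$b(H)=\frac{m^2}2\int_0^\infty ds\,s\,e^{-m^2s}\left[\frac13+\frac2{h^2}-\frac{3\coth h}{2h}-\frac1{2\sinh^2h}\right]. \tag{18}$$

The ratio $S/L$ decreases from 1 to 0 as $h$ grows. Hence $0<b<a$ for $H>0$, and both increase monotonically to $1/(6m^2)$. For weak fields $a\simeq H^2/(15m^6)$ and $b\simeq8H^4/(63m^{10})$.

Inserting (17) in (13), we obtain at this order

$$\Delta_1=(q_1^2-q_2^2)\big[2a(1-\cos\varphi\cosh\eta)-b\big],\qquad\Delta_2=-2a(q_1^2+q_2^2)\sin\varphi\sinh\eta. \tag{19}$$

For a fast parent, with $p^2/W^2<b/(4a)$, $\Delta_1$ changes sign in the plane $\eta=0$ at $1-\cos\varphi=b/(2a)$. Two further Bell axes then accompany those of (I).

For collinear photons the anomalous term (15) vanishes, but the term proportional to $b$ does not. The two compete when $p^2\sim bW^4$. To treat all directions together we need an error estimate uniform in the direction.

The tensor amplitude defined by (9) is analytic near $k_1=k_2=0$ and even in the momenta. It is also transverse in each photon index, even off shell. A transverse homogeneous polynomial $P^\mu(k)$ of degree $d$ satisfies

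$$(d+1)P^\mu=k_\nu(\partial^\nu P^\mu-\partial^\mu P^\nu).$$

Apply this identity to both photons, term by term in the Taylor series. It shows that $\mathcal M$ is bilinear in their field strengths, with analytic coefficients.

In the frame $p_z=0$, let the photon energies be $\omega_1=\zeta W$ and $\omega_2=(1-\zeta)W$, and let $\vartheta$ be the opening angle. It follows that, uniformly in the directions,

$$\frac{\mathcal M}{\omega_1\omega_2}=\mathcal A_0+W^2\mathcal A_2+O(W^4). \tag{20}$$

The anomalous term $\mathcal A_0$ is $1-\cos\vartheta$ times an orthogonal matrix. The term $\mathcal A_2$ is a polynomial in $\zeta$ and in the unit vectors of the momenta and polarizations.

Let $W\to0$ at fixed $H>0$ and fixed $\xi>0$, where

$$\xi=\frac{p^2}{bW^4},\qquad r=\frac{1-\cos\vartheta}{bW^2}=\frac{\xi}{2\zeta(1-\zeta)}.$$

By (20) there is a constant $r_0$ such that $C>1/2$ whenever $r>r_0$. For $r\le r_0$ we have $\vartheta=O(W)$. Both photons then approach the direction of $\mathbf p$, and $\mathcal A_2$ tends uniformly to its value at $\varphi=\eta=0$.

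At $\varphi=\eta=0$ the diagonal entries of (13) vanish. Equation (17) gives

$$M_{\parallel\perp}=-\Big(1+\frac{q_1}{q_2}\Big)\langle K_{12}-K_{23}\rangle=-bW^2(1+\zeta),\qquad M_{\perp\parallel}=-bW^2(2-\zeta).$$

Add the small-angle form of (15), and put $\psi=\arg(\varphi+i\eta)$. Then

$$\frac M{bW^2}\to\begin{pmatrix}-r\sin2\psi&r\cos2\psi-1-\zeta\\r\cos2\psi-2+\zeta&r\sin2\psi\end{pmatrix}. \tag{21}$$

The determinant of this matrix is $-Q$, where

$$Q=(r-1-\zeta)(r-2+\zeta)+3r(1-\cos2\psi).$$

Wherever the matrix is nonzero, its concurrence is

$$C=\frac{2|Q|}{2Q+(2\zeta-1)^2}. \tag{22}$$

The inequality $r>1+\zeta$ is equivalent to $\xi>2\zeta(1-\zeta^2)$. The right side has its maximum $\xi_*=4/(3\sqrt3)$ at $\zeta=1/\sqrt3$. The inequality $r>2-\zeta$ is the same with $\zeta\to1-\zeta$.

If $\xi>\xi_*$, both inequalities always hold. Then $Q$ has a positive minimum on the compact set $r\le r_0$, and $C$ is bounded away from zero for small $W$.

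If $\xi<\xi_*$, take $\eta=0$, where the diagonal entries of (13) vanish exactly. The function $r-1-\zeta$ is negative at $\zeta=1/\sqrt3$ and positive near $\zeta=1$. For small $W$, the real continuous amplitude $M_{\parallel\perp}$ therefore has an exact zero in between. At that zero $M_{\perp\parallel}/(bW^2)=2\zeta-1+o(1)>0$, so the state is $|\!\perp\rangle|\!\parallel\rangle$.

**(IV) For the triangle amplitude in any field $H>0$, in the limit $W/m\to0$ at fixed $\xi$, the threshold for complete loss of entanglement is**

$$p^2_*=\frac4{3\sqrt3}\,b(H)\,W^4. \tag{23}$$

**For $p^2>p_*^2$ the pair is entangled, and violates the CHSH inequality, in every direction. For $0<p^2<p_*^2$ there are directions in which it is an exact product state.**

The threshold rises monotonically with the field. It equals $32H^4W^4/(189\sqrt3\,m^{10})$ for weak fields and saturates at $2W^4/(9\sqrt3\,m^2)$.

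### 4.4 Strong field at finite energy

The product states are not confined to low energy. Let $H\to\infty$ at fixed momenta with $W<2m$. The transverse terms of (11) are uniformly $O(1/H)$. The function $HK_{ij}$ tends to the periodic delta function of $\tau_{ij}$. Moreover $\langle iS_{ij}\rangle\to0$, because $H\,\mathrm{Im}\,\Phi$ is bounded and $S_{ij}\to0$ almost everywhere. Hence

$$\langle K_{12}\rangle\to I(W),\quad\langle K_{23}\rangle\to I(q_1),\quad\langle K_{31}\rangle\to I(q_2),\qquad I(q)=\int_0^1\frac{m^2\,dx}{m^2-x(1-x)q^2}.$$

For $\eta=0$ we have $W=q_1+q_2$, and (13) becomes

$$q_2M_{\parallel\perp}=(q_2+q_1\cos\varphi)\,I(q_1)-W\,I(W)\cos\varphi .$$

This changes sign at

$$\frac1{\cos\varphi}=1+W\,I(W)\,\frac{1/I(q_1)-1/I(W)}{W-q_1}>1. \tag{24}$$

The zero of $M_{\perp\parallel}$ is given by the same formula with $q_1\to q_2$.

As a function of $q^2$, $1/I$ is strictly decreasing, and it is concave by the Cauchy–Schwarz inequality. It is therefore strictly concave in $q$. The chord slopes in (24) then differ for $q_1\ne q_2$, and the two zeros are distinct. Thus, for any unequal photon energies with sum below $2m$, a sufficiently strong field produces an exact product state at some opening angle.

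## 5. Discussion and conclusions

The relation between anomaly and entanglement found in [3] extends to external fields in a definite form. For a parent moving along a magnetic field the Bell state is exact in all directions. For a parent moving across it, the Bell state is exact along the electric and magnetic fields of the rest frame. In other directions entanglement is lost, at first according to (8). It can be lost completely once the anomalous amplitude, proportional to $p^2$, drops below the field-induced one.

Statement (I) follows from symmetry and holds in full QCD. Statements (II) and (III) are also model independent, but they assume a real amplitude, and (III) assumes an expansion in the field.

The coefficient (16), the threshold (IV) and the result (24) refer to the fermion triangle. They are leading-order results for an axion-like particle coupled to a charged fermion, and only model results for the pion. For the constituent-quark triangle of [9], $b$ in (23) is replaced by $(4b_u-b_d)/3$, where $b_u$ and $b_d$ are (18) evaluated with the respective quark charges. This combination is positive by monotonicity.

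Section 4 neglects photon refraction. Applying (23) to physical photons therefore requires their refractive indices to differ from unity by much less than $bW^2$. Outside this range the directions of product states have to be recalculated, while the antisymmetry along the axes of (I) remains.
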